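# Exact thresholds for homomorphic sensing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Homomorphic sensing asks when a vector in a generic subspace is determined by its image under an unknown member of a finite set of linear maps. The known general theorems give sufficient conditions, and all of them require a map whose rank is at least twice the dimension of the subspace. We give a necessary and sufficient condition for arbitrary linear maps over any infinite field. We obtain it from an exact criterion for every algebraic cone of signals, including sparse vectors and low-rank matrices. We also give exact criteria for recovery up to sign, for recovery of a generic signal, and for generic affine images of arbitrary complex algebraic sets.

## 1. The problem and previous work

Let $\mathcal T$ be a finite set of linear maps $K^m\to K^p$, let $\mathcal X\subset K^N$ be a set of signals, and let $f:K^N\to K^m$ be linear or affine. For $S,T\in\mathcal T$, a *solution* is a pair $(x,y)\in\mathcal X\times\mathcal X$ with
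$$Sf(x)=Tf(y).$$
A *collision* is a solution with $x\ne y$. *Unique recovery* means that no pair $(S,T)\in\mathcal T^2$ has a collision.

If $\mathcal X=K^n$ and $f$ is an injective matrix $A$, this is unique recovery in the subspace $V=\operatorname{im}A$ in the sense of Tsakiris and Peng [1]. *Generic* means "on a nonempty Zariski open set". Since $\mathcal T$ is finite, it suffices to treat one pair $(S,T)$ at a time.

To state the known results, let $\mathcal U_{S,T}$ be the set of vectors $w$, over the algebraic closure, for which $Sw$ and $Tw$ are nonzero, distinct and proportional.

- **Tsakiris and Peng [1, Theorem 1]** prove unique recovery in a generic $n$-dimensional subspace under two hypotheses. Every map must have rank at least $2n$. Every pair must satisfy $\operatorname{codim}\mathcal U_{\pi S,T}\ge n$ for some projection $\pi$ onto $\operatorname{im}T$. Their Theorem 2 recovers a generic vector if all ranks exceed $n$ and no two maps are proportional.
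- **Tsakiris [2, Theorem 1]** works over any infinite field and weakens the rank hypothesis for a pair to $\operatorname{rank}T\ge2n$ and $\operatorname{rank}S\ge n$.
- **Peng and Tsakiris [3]** remove the projection $\pi$, keeping the hypothesis that all ranks are at least $2n$. They show that the codimension condition is necessary over $\mathbb C$. They extend sufficiency to subspace arrangements and to recovery up to sign. They treat affine subspaces only by passing to the linear span, and leave a direct treatment open [3, Remark 1].
- **Dokmanić [4]** treats invertible diagonalizable maps with $m\ge 2n$, and proves a partial converse.
- **Bendory, Dym, Edidin and Suresh [5]** treat semialgebraic signal sets when $\mathcal T$ is a compact group of orthogonal maps. For a finite group, they show that $m>2\dim\mathcal X$ suffices for a generic affine image, and suffices up to sign for a generic linear image.

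The motivating case is the unlabeled sensing theorem of Unnikrishnan, Haghighatshoar and Vetterli [6]. To my knowledge, no necessary and sufficient condition for arbitrary maps was known, even for a single subspace.

## 2. Results

Unless stated otherwise, $K$ is algebraically closed, of any characteristic. Put
$$E=\operatorname{im}S+\operatorname{im}T,\qquad R=\dim E,\qquad r_\lambda=\operatorname{rank}(S-\lambda T),\qquad r_\infty=\operatorname{rank}T.$$
The index $\lambda$ ranges over $K\cup\{\infty\}$. The dimension of a set is that of its Zariski closure.

The maps $f$ that have a collision form a constructible set. So whenever one of the criteria below fails, a generic $f$ does have a collision.

**Theorem 1 (subspaces).** *Let $k$ be an infinite field with algebraic closure $K$. Let $S,T:k^m\to k^p$ be linear and $1\le n\le m$. A generic $n$-dimensional subspace $V\subset k^m$ satisfies*
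$$v_1,v_2\in V,\quad Sv_1=Tv_2\ \Longrightarrow\ v_1=v_2$$
*if and only if*
$$r_\lambda\ge n\ \text{ for all }\lambda\neq1,\qquad\text{and}\qquad R\ge n+\min(n,r_1).$$

The largest dimension in which a generic subspace has unique recovery under $\mathcal T$ is therefore exactly
$$\min_{S,T\in\mathcal T}\ \min\Big\{\min_{\lambda\ne1}r_\lambda,\ \max\big(\lfloor R/2\rfloor,\ R-r_1\big)\Big\}.$$
Being an equivalence, Theorem 1 contains the earlier sufficient conditions for unique recovery in a subspace. It is strictly stronger. It allows all maps to have rank $n$, as with two complementary projections of $k^{2n}$. It also allows $m<2n$, as in Corollary 5(2).

A *cone* is a Zariski closed subset of $K^N$ that is stable under scalar multiplication. Its irreducible components are cones. The next theorem is the main result.

**Theorem 2 (cones).** *Let $\mathcal X\subset K^N$ be a cone of dimension $n\ge1$.*

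1. *A generic $A\in K^{m\times N}$ has no collision for $(S,T)$ if and only if both of the following hold:*

   **(a)** *$r_\lambda\ge n$ for all $\lambda\ne1$;*

   **(b)** *for all irreducible components $X,Y$ of $\mathcal X$, including $X=Y$,*
   $$R\ge\min\{\dim X+\dim Y,\ \dim(X+Y)+r_1\}.$$

2. *Let $\Lambda\subset K^*$ be finite and nonempty, for example $\Lambda=\{\pm1\}$. For generic $A$ all solutions satisfy $y\in\Lambda x$ if and only if $(S,\mu T)$ satisfies (a) and (b) for some $\mu\in\Lambda$.*

Arbitrary algebraic sets can be handled if $f$ is affine. For irreducible $X,Y\subset\mathbb C^N$, put
$$\delta_\infty=\dim X,\qquad \delta_0=\dim Y,\qquad \delta_1=\dim\{[x-y]\in\mathbb P^{N-1}:x\in X,\ y\in Y,\ x\ne y\},$$
and $\delta_\lambda=\dim(X+Y)$ for all other $\lambda$.

**Theorem 3 (affine maps).** *Let $K=\mathbb C$. Let $X,Y$ be irreducible components of a Zariski closed set $\mathcal X$, excluding the trivial case in which $X=Y$ is a point. A generic affine map $f(x)=Ax+v$ has no collision in $X\times Y$ if and only if*
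$$R>\dim X+\dim Y\qquad\text{or}\qquad R-r_\lambda>\delta_\lambda\ \text{ for some }\lambda.$$

For a generic affine subspace of dimension $n\ge 1$, the criterion reads
$$R\ge\min\Big\{2n+1,\ \ n+r_1,\ \ n+1+\min_{\lambda\ne1}r_\lambda\Big\}.$$
Theorem 3 also covers arrangements of affine subspaces, so it supplies the treatment left open in [3, Remark 1].

The next result is the exact form of [1, Theorem 2].

**Theorem 4 (one signal).** *Let $\mathcal X$ be a cone of dimension $n\ge1$, let $0\neq x\in\mathcal X$, and let $S\ne T$. A generic $A$ has no collision of the form $(x,y)$ if and only if*
$$S\notin KT\qquad\text{and}\qquad R>\min(n,\operatorname{rank}T).$$

The criterion does not depend on $x$, so it is also the criterion for a generic pair $(A,x)$. For a subspace, the remaining case $S=T$ is simply the condition $\operatorname{rank}T\ge n$.

**Corollary 5 (unlabeled sensing).** *Let $\mathcal X\subset\mathbb C^N$ be Zariski closed of dimension $n\ge2$.*

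1. *Let $\mathcal T$ consist of all ordered selections of $p$ distinct coordinates out of $m$, where $1\le p\le m$. If $\mathcal X$ is a cone, a generic linear map gives unique recovery if and only if $p\ge2n$. The same threshold holds for recovery up to sign when the entries also carry unknown signs. For arbitrary $\mathcal X$ and a generic affine map, the exact threshold is $p\ge 2n+1$.*
2. *Let $\mathcal T$ consist of the permutations of $m$ coordinates that are products of at most $\ell$ transpositions. If $\mathcal X$ is an irreducible cone, a generic linear map gives unique recovery if and only if*
$$m\ge\min\{2n,\ \dim(\mathcal X+\mathcal X)+2\ell\}.$$

For example, complex $q\times q$ matrices of rank at most $\rho\le q/2$ need exactly $4q\rho-2\rho^2$ generic unlabeled measurements. With labels ($\ell=0$) they need $4q\rho-4\rho^2$. A subspace of dimension $100$ subject to three unknown swaps needs exactly $106$ measurements, whereas [1–4] require $200$.

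In part 1, sufficiency was known for subspaces [6] and sparse vectors [3]. In the affine case with $p=m$ it was known over $\mathbb R$ [5].

**Other fields.** The sufficiency statements descend to any infinite subfield over which the maps are defined. Over $\mathbb R$ they therefore apply to semialgebraic sets, through their Zariski closures. Necessity descends for unions of linear or affine subspaces (Section 4.4). I do not claim necessity for general real varieties.

**Methods.** Counting dimensions in incidence varieties is standard in this area; see [5, 7]. For necessity we use two classical devices: blowing up the diagonal, as in double point theory [8, §9.3], and Terracini's tangent space argument. Theorem 2(2) uses the connectedness theorem for linear sections, stated in Section 4.3.

## 3. Preliminaries

We set $\dim\emptyset=-\infty$. Varieties may be reducible.

**Lemma 6.** *Let $L$ be a finite-dimensional vector space, $\Omega$ a quasi-projective variety, and $I\subset\Omega\times L$ a closed set. Suppose the fibre of $I$ over each $\omega\in\Omega$ is a linear subspace of codimension at least $c$. Then for generic $A\in L$,*
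$$\dim\{\omega:(\omega,A)\in I\}\le\dim\Omega-c.$$
*In particular, this set is empty if $c>\dim\Omega$.*

*Proof.* We have $\dim I\le\dim\Omega+\dim L-c$. A generic $A$ avoids the images of the components of $I$ that do not dominate $L$. Apply the fibre dimension theorem to the other components. ∎

In this situation we say that $\omega$ *imposes at least $c$ conditions*. We will repeatedly use that $A\mapsto(Ax,Ay)$ maps onto $K^m\times K^m$ when $x,y$ are linearly independent.

**Lemma 7.** *Let $J\subset K^N$ be a cone, and let $C$ be a linear map of rank $c$ defined on $K^m$.*

1. *If $c\ge\dim J$, then $J\cap\ker CA=\{0\}$ for generic $A$.*
2. *If $c<\dim J$, then $\mathbb P(J\cap\ker CA)$ is nonempty for every $A$. If moreover $J$ is irreducible and $O\subset\mathbb PJ$ is dense and open, this set meets $O$ for generic $A$.*

*Proof.* Each $[z]\in\mathbb PJ$ imposes $c$ conditions through $CAz=0$. Lemma 6 gives part 1.

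In part 2, the projective dimension theorem gives $\dim\mathbb P(J\cap\ker CA)\ge\dim J-1-c\ge0$. By Lemma 6, for generic $A$ the part outside $O$ has dimension at most $\dim J-2-c$. ∎

Put $\bar r=\max_\lambda r_\lambda$. Then $r_\lambda=\bar r$ for all but finitely many $\lambda$. The images of any two members of the pencil with distinct parameters span $E$, so
$$r_\lambda+r_\mu\ge R\qquad(\lambda\ne\mu).\tag{1}$$
If $2\bar r\le R$, then $r_0+r_\infty\le R$. Hence
$$2\bar r>R\qquad\text{or}\qquad E=\operatorname{im}S\oplus\operatorname{im}T.\tag{2}$$

Write $D=S-T$ and $d=r_1$. Choose a decomposition $E=\operatorname{im}D\oplus F$, with projections $P$ onto $\operatorname{im}D$ and $Q$ onto $F$. Then
$$B:=QS=QT\quad\text{has rank}\quad e:=R-d.$$
The equation $SAx=TAy$ is equivalent to the system
$$BA(x-y)=0,\qquad P(SAx-TAy)=0.\tag{3}$$
Its two parts consist of $e$ and $d$ linear equations, respectively.

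## 4. Proof of Theorems 1 and 2

### 4.1. Sufficiency in Theorem 2(1)

Assume (a) and (b).

*Linearly independent pairs.* Fix components $X,Y$. By (b), either $R\ge\dim X+\dim Y$ or $e\ge\dim(X+Y)$.

In the first case, the points $[x:y]\in\mathbb P(X\times Y)$ with $x,y$ independent form a variety of dimension less than $R$. Each imposes $R$ conditions, so none is a solution for generic $A$.

In the second case, every solution in $X\times Y$ has $x-y\in\overline{X+Y}\cap\ker BA$. By Lemma 7(1), this forces $x=y$ for generic $A$.

*Linearly dependent pairs.* Such a collision has the form $(\alpha z,\beta z)$ with $0\ne z\in\mathcal X$ and $\alpha\ne\beta$. It satisfies
$$(\alpha S-\beta T)Az=0,\qquad \lambda:=\beta/\alpha\ne1.$$
Apply (b) with $X=Y$ of dimension $n$. Since $\dim(X+X)\ge n$, we get $e\ge n$ or $R\ge2n$. By (2), one of the following three cases occurs.

- **$e\ge n$.** Equation (3) gives $BAz=0$, which Lemma 7(1) excludes.
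- **$E=\operatorname{im}S\oplus\operatorname{im}T$.** Every solution satisfies $SAx=TAy=0$. Since $r_0,r_\infty\ge n$, Lemma 7(1) gives $x=y=0$.
- **$\bar r>n$.** The pairs $(\lambda,[z])$ with $r_\lambda=\bar r$ form a variety of dimension $n$. Each imposes $\bar r>n$ conditions, so Lemma 6 excludes them. The finitely many other $\lambda\ne1$ are excluded by (a) and Lemma 7(1).

Thus a generic $A$ has no collision.

### 4.2. Necessity in Theorem 2(1)

Suppose $r_\lambda<n$ for some $\lambda\ne1$. For every $A$, Lemma 7(2) gives a collision $(z,\lambda z)$, or $(0,z)$ if $\lambda=\infty$. So (a) is necessary.

Now suppose (b) fails for components $X,Y$, of dimensions $a,b\ge1$. With $J=\overline{X+Y}$, this means
$$h:=a+b-R\ge1\qquad\text{and}\qquad e<\dim J.$$
Counting equations produces nonzero solutions, but they might all lie on the diagonal $\Delta=\{x=y\}$. To rule this out, we also record the direction of $x-y$.

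Let $\Gamma\subset\mathbb P(X\times Y)\times\mathbb PJ$ be the closure of the graph
$$\Gamma^\circ=\{([x:y],[x-y]):x\in X,\ y\in Y,\ x\ne y\}.$$
It is an irreducible projective variety of dimension $a+b-1$. The graph is closed over the complement of $\Delta$. So the boundary $\partial=\Gamma\setminus\Gamma^\circ$ consists of points $([z:z],[t])$ with $z\in X\cap Y$, and $\dim\partial\le a+b-2$.

Define
$$Z_A=\{([x:y],[t])\in\Gamma:\ BAt=0,\ \ P(SAx-TAy)=0\}.$$
By (3), every point of $Z_A\cap\Gamma^\circ$ gives a collision. It therefore suffices to prove the following two claims for generic $A$.

**Claim 1: $\dim Z_A\ge h-1\ge 0$.**

The map $\Gamma^\circ\to\mathbb PJ$ is dominant, so its image contains a dense open set. Since $e<\dim J$, Lemma 7(2) gives a point $[x_0:y_0]\in\mathbb P(X\times Y)\setminus\Delta$ with $BA(x_0-y_0)=0$. Let $G$ be an irreducible component, containing this point, of
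$$\{[x:y]\in\mathbb P(X\times Y):BA(x-y)=0\}.$$
Then $\dim G\ge a+b-1-e$, and $G\setminus\Delta$ is dense in $G$.

Let $\widetilde G\subset\Gamma$ be the closure of the graph over $G\setminus\Delta$. The equation $BAt=0$ holds on $\widetilde G$. Since $\widetilde G$ is projective, it maps onto $G$.

The $d$ linear equations $P(SAx-TAy)=0$ cut out a nonempty subset of $G$ of dimension at least $a+b-1-e-d=h-1$. Its preimage in $\widetilde G$ lies in $Z_A$. This proves Claim 1.

**Claim 2: $\dim(Z_A\cap\partial)<h-1$.**

At a boundary point $([z:z],[t])$, the equations are
$$BAt=0,\qquad DAz=0.$$

If $z,t$ are independent, these impose $e+d=R$ conditions. By Lemma 6, this part of $Z_A\cap\partial$ has dimension at most $a+b-2-R=h-2$.

The boundary points with $[t]=[z]$ form a variety of dimension at most $\dim(X\cap Y)-1\le(a+b)/2-1$. Each imposes at least $\max(e,d)\ge R/2$ conditions. This part therefore has dimension at most $h/2-1$, which is less than $h-1$ because $h\ge1$.

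This proves Claim 2, and with it Theorem 2(1). ∎

### 4.3. Proof of Theorem 2(2)

We use the following theorem, valid in every characteristic [9, §2], [10]. *The intersection of an irreducible projective variety $Z$ with any linear subspace of codimension less than $\dim Z$ is connected.*

A pair $(x,y)$ is a solution for $(S,T)$ exactly when $(x,y/\mu)$ is a solution for $(S,\mu T)$. By part 1, the pair $(S,\mu T)$ satisfies (a) and (b) exactly when, for generic $A$, all solutions for $(S,T)$ satisfy $y=\mu x$. This proves sufficiency.

Conversely, suppose that for generic $A$ all solutions satisfy $y\in\Lambda x$. Put $\Lambda'=\{\mu\in\Lambda:r_\mu<n\}$. By Lemma 7(1), all nonzero solutions satisfy $y\in\Lambda'x$. It remains to show that $|\Lambda'|\le1$.

If $\Lambda'$ had two elements, (1) would give $R\le2n-2$. Take a component $X$ of dimension $n$. The solutions in $\mathbb P(X\times X)$ form a linear section, of codimension at most $R$, of an irreducible variety of dimension $2n-1$. This section is connected.

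However, it is covered by the finitely many disjoint closed sets $\{y=\mu x\}$, $\mu\in\Lambda'$. By Lemma 7(2) it meets each of them. This is a contradiction. ∎

### 4.4. Descent and proof of Theorem 1

Let $k\subset K$ be an infinite subfield over which $S,T$ are defined. Every nonempty open subset of $K^{m\times N}$ meets $k^{m\times N}$ in a nonempty Zariski open set. A collision over $k$ is a collision over $K$, so sufficiency descends.

Suppose $X,Y$ are linear or affine subspaces defined over $k$, and $f$ is defined over $k$. The solutions in $X\times Y$ are then those of a linear system over $k$. If it has a solution off the diagonal over $K$, it has one over $k$. So necessity descends in this case.

Now take $\mathcal X=K^n$ in Theorem 2(1). Condition (b) becomes $R\ge n+\min(n,r_1)$. A generic $m\times n$ matrix is injective, and its column space is a generic $n$-dimensional subspace. This proves Theorem 1. ∎

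## 5. Proof of Theorem 3

Put $a=\dim X$, $b=\dim Y$, $j=\dim(X+Y)$ and $\sigma=\delta_1$. For a generic $(x,y)\in X\times Y$, let $U,W\subset\mathbb C^N$ be the tangent spaces of $X$ at $x$ and of $Y$ at $y$. Let $t=x-y$.

Over $\mathbb C$, the dimension of the image of a morphism is the generic rank of its differential. Hence
$$\dim(\lambda X-Y)=\dim(U+W)=j\quad(\lambda\in\mathbb C^*),\qquad \sigma=\dim(U+W+\mathbb Ct)-1.\tag{4}$$

### 5.1. Sufficiency

An affine map can take arbitrary values at two distinct points. So each pair $x\ne y$ imposes $R$ conditions on $f$, and Lemma 6 settles the case $R>a+b$.

For $\lambda\in\mathbb C$, let $Q_\lambda:E\to E/\operatorname{im}(S-\lambda T)$ be the quotient map. Then $Q_\lambda S=\lambda Q_\lambda T$, and $Q_\lambda T$ has rank $R-r_\lambda$. Every solution satisfies
$$Q_\lambda T\big(A(\lambda x-y)+(\lambda-1)v\big)=0.$$

For $\lambda\ne1$, these are $R-r_\lambda$ conditions that depend only on $\lambda x-y$. For $\lambda=1$ and $x\ne y$, they are $R-r_1$ conditions that depend only on $[x-y]$. In either case the parameter ranges over a set of dimension $\delta_\lambda$, by (4) and the definition of $\delta_\lambda$.

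Lemma 6 therefore excludes collisions if $R-r_\lambda>\delta_\lambda$. The case $\lambda=\infty$ is symmetric to $\lambda=0$.

### 5.2. A surjectivity lemma

**Lemma 8.** *Let $U,W\subset\mathbb C^N$ be any subspaces, of dimensions $a,b$, and let $t\notin U\cup W$. Put $j=\dim(U+W)$ and $\sigma=\dim(U+W+\mathbb Ct)-1$. Assume*
$$R\le a+b,\quad R-r_\infty\le a,\quad R-r_0\le b,\quad R-r_1\le\sigma,\quad R-r_\lambda\le j\ \ (\lambda\in\mathbb C^*).$$
*Then a generic $A$ in $L=\{A:BAt=0\}$ satisfies $SAU+TAW=E$.*

*Proof.* Since $t\notin U$, the restriction $A|_U$ is arbitrary as $A$ ranges over $L$. The same holds for $A|_W$.

If $E=\operatorname{im}S\oplus\operatorname{im}T$, the hypotheses give $\operatorname{rank}S\le a$ and $\operatorname{rank}T\le b$. A generic $A\in L$ then has $SAU=\operatorname{im}S$ and $TAW=\operatorname{im}T$, as required.

By (2), we may now assume $2\bar r>R$. Since $t\notin U\cup W$, we have $\sigma\ge\max(a,b)$. Thus
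$$R-\bar r<R/2\le\sigma.\tag{5}$$

We use Lemma 6 to show that, for generic $A\in L$, no $[\phi]\in\mathbb P(E^*)$ annihilates $SAU+TAW$.

Identify linear forms on $m\times N$ matrices with $(\mathbb C^m)^*\otimes\mathbb C^N$. The annihilator of $L$ is $\mathcal B\otimes t$, where $\mathcal B$ is the row space of $B$. Its dimension is $e=R-r_1\le\sigma$. The number of conditions imposed by $[\phi]$ is the dimension of
$$(\phi S)\otimes U+(\phi T)\otimes W\quad\text{modulo }\ \mathcal B\otimes t.\tag{6}$$
The forms $\phi S$ and $\phi T$ are not both zero. There are three cases.

*Case 1: $\phi S$ and $\phi T$ are independent.* Suppose $\phi S\otimes u+\phi T\otimes w\in\mathcal B\otimes t$ with $u\in U$ and $w\in W$. Reducing the second factor modulo $t$ gives $u,w\in\mathbb Ct$, hence $u=w=0$. So $[\phi]$ imposes $a+b$ conditions, and $a+b>R-1=\dim\mathbb P(E^*)$.

*Case 2: one of the two forms is zero.* The points with $\phi S=0$ form a projective space of dimension at most $R-r_0-1<b$. Each imposes $b$ conditions, since $t\notin W$. The case $\phi T=0$ is symmetric.

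*Case 3: $\phi S=\lambda\phi T$ with $\lambda\in\mathbb C^*$.* The space in (6) is $(\phi T)\otimes(U+W)$. So $[\phi]$ imposes $\sigma$ conditions if $\phi T\in\mathcal B$, and $j\ge\sigma$ conditions otherwise.

The pairs $(\lambda,[\phi])$ with $r_\lambda=\bar r$ form a variety of dimension at most $R-\bar r$. They are excluded by (5).

Fix one of the finitely many remaining $\lambda$. The corresponding $\phi$ form a vector space of dimension $R-r_\lambda\le j$, so those with $\phi T\notin\mathcal B$ are excluded. The map $\phi\mapsto\phi T$ is injective on this space. Hence those with $\phi T\in\mathcal B$ form a subspace of dimension at most $e\le\sigma$, and they are excluded too. ∎

### 5.3. Necessity

Assume $R\le a+b$ and $R-r_\lambda\le\delta_\lambda$ for all $\lambda$.

**First suppose $X=Y$ is an affine subspace**, of dimension $n\ge1$. Restricting $f$, we may take $X=\mathbb C^n$. Then $\delta_1=n-1$, and $\delta_\lambda=n$ for $\lambda\ne1$.

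Apply Lemma 8 to $U=W=\mathbb C^n\subset\mathbb C^{n+1}$ and any $t\notin\mathbb C^n$. It shows that $SAU+TAU=E$ for some $A$, and hence for generic $A$. The solutions then form an affine space of dimension $2n-R\ge0$.

The diagonal solutions satisfy $Df(x)=0$, so by Lemma 6 they have dimension at most $n-d$. Since $R-d\le n-1$, we have $n-d<2n-R$. Hence there is a collision.

**In all other cases**, we claim that $t=x-y$ lies outside $U\cup W$ for generic $(x,y)$.

Suppose instead that $x-y$ is tangent to $X$ at $x$ for generic $(x,y)$. This is a closed condition, so it holds for every smooth point $x\in X$ and every $y\in Y$. For fixed $y$, the vector field $x\mapsto x-y$ is then tangent to the smooth locus of $X$. Its integral curves $y+\exp(\theta)(x-y)$ stay in $X$ for small $\theta$. Since $X$ is Zariski closed, it follows that $y\in X$.

Thus $Y\subset X$, and so $Y=X$ because both are components. But then $X\subset x+U$, and equality of dimensions makes $X$ an affine subspace. This case was excluded. The argument for $W$ is symmetric, which proves the claim.

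By (4) and Lemma 8, there is a matrix $A$ with $BA(x-y)=0$ and $SAU+TAW=E$. The first equation says that $SAx-TAy\in\operatorname{im}D$. Choose $v$ with $Dv=TAy-SAx$, and put $f(z)=Az+v$. Then $(x,y)$ is a collision for $f$.

The second equation says that the map
$$X\times Y\to E,\qquad(x',y')\mapsto Sf(x')-Tf(y')$$
is a submersion at $(x,y)$. By the implicit function theorem, every affine map in a Euclidean neighbourhood of $f$ has a collision near $(x,y)$. This neighbourhood is Zariski dense. By constructibility, a generic affine map has a collision in $X\times Y$. ∎

## 6. Proof of Theorem 4

*Necessity.* If $S=\lambda T$, then $\lambda\ne1$, and $(x,\lambda x)$ is a collision.

Suppose $R\le\min(n,\operatorname{rank}T)$. Then $E=\operatorname{im}T$ has dimension at most $n$, and $TA$ is a generic linear map $K^N\to E$. By Noether normalization, it maps $\mathcal X$ onto $E$. So $SAx=TAy$ for some $y\in\mathcal X$. Since $(S-T)Ax\ne0$ for generic $A$, we have $y\ne x$.

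*Sufficiency.* If $R>\operatorname{rank}T$, then $SAx\notin\operatorname{im}T$ for generic $A$, and there is no solution $(x,y)$.

Otherwise $R=\operatorname{rank}T>n$. Each $y\in\mathcal X\setminus Kx$ imposes $R>n$ conditions, so Lemma 6 excludes these $y$.

A point $y=\lambda x$ imposes $r_\lambda$ conditions. This number is always at least $1$, since $S\notin KT$. For all but finitely many $\lambda$ it equals $\bar r\ge\operatorname{rank}T\ge2$. Lemma 6 excludes these points as well. ∎

## 7. Proof of Corollary 5

**Part 1.** For selection matrices $S,T$ we have $R=r_\infty=p$. For finite $\lambda\ne1$, every row of $S-\lambda T$ is nonzero, and every column has at most two nonzero entries. The supports of a set of columns forming a basis of the column space must cover all $p$ rows. Therefore
$$r_\lambda\ge p/2\qquad(\lambda\ne1).\tag{7}$$
So $p\ge2n$ implies (a) and (b).

With signs, the same argument gives (7) for $\lambda\ne\pm1$. By (1), it also holds for at least one of $\lambda=1$ and $\lambda=-1$. So Theorem 2(2) applies when $p\ge2n$. In the affine case, $p\ge2n+1$ suffices by Theorem 3.

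For necessity, let $T$ be obtained from $S$ by a cyclic shift of the rows. A cyclic shift has simple eigenvalues, so $r_\lambda\ge p-1$ for every $\lambda$. Take a component $X=Y$ of dimension $n$.

If $p<2n$, condition (b) fails for every pair $(S,\mu T)$, because $n+p-1>p$. In the affine case, every $\delta_\lambda$ is at least $n-1\ge1\ge R-r_\lambda$. So the criterion of Theorem 3 fails when $p\le2n$.

**Part 2.** Here $R=m$, and $r_1$ equals $m$ minus the number of cycles of $S^{-1}T$. This is the least number of transpositions with product $S^{-1}T$. Its maximum over $S,T\in\mathcal T$ is $\min(2\ell,m-1)$.

Put $s=\dim(\mathcal X+\mathcal X)\ge n\ge2$. Since $s+m-1>m$, condition (b) holds for all pairs exactly when $m\ge\min(2n,s+2\ell)$. In that case, (1) and (7) give
$$r_\lambda\ge\max(m-r_1,\ m/2)\ge n\qquad(\lambda\ne1),$$
which is (a). ∎
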